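\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bH}{\mathbb H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\bfm}{\mathbf m}
\newcommand{\bfn}{\mathbf n}
\newcommand{\eps}{\varepsilon}
\newcommand{\defit}[1]{\textsf{#1}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ind}{Ind}

\title{A noetherian domain without bounded factorizations}
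\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In a commutative noetherian domain, the factorizations of a given element into atoms have bounded length. Bell, Brown, Nazemian, and Smertnig proved the same for many classes of noncommutative noetherian prime rings, and asked whether it is true for all of them. We show that it is not. Over every field we construct a simple, left and right noetherian domain, of finite Krull dimension and finite global dimension, in which one element has factorizations of arbitrarily large length.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a domain, not necessarily commutative. An \defit{atom} of $R$ is a nonzero nonunit that is not a product of two nonunits. For a nonzero nonunit $c$, write $\mathsf L(c)$ for the set of all $n$ such that $c$ is a product of $n$ atoms. One calls $R$ \defit{atomic} if all these sets are non-empty, and a \defit{BF-domain} (a domain with \defit{bounded factorizations}) if they are also finite. For prime Goldie rings the same definitions are applied to the regular elements. Throughout, \emph{noetherian} means left and right noetherian.

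Bounded factorization domains go back to Anderson, Anderson, and Zafrullah, who showed that commutative noetherian domains are among them \cite[Proposition 2.2]{AAZ}. Noncommutative noetherian domains are still atomic. Whether they, or more generally all noetherian prime rings, have bounded factorizations is the central question of the paper \cite{BBNS} by Bell, Brown, Nazemian, and Smertnig. Those authors obtain a positive answer under any one of eight additional hypotheses. These cover, among others, rings of Krull dimension at most one, PI rings, affine algebras of quadratic growth, Auslander--Gorenstein rings, and prime factors of algebras with an Auslander dualizing complex. They also construct a finitely presented atomic domain that is not BF, but that domain fails even the ascending chain condition on principal right ideals. To our knowledge the question has remained open. We answer it in the negative.

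\begin{theorem}\label{t:main}
Let $k$ be an uncountable algebraically closed field, of any characteristic. There is a $k$-algebra $A$ with the following properties.
\begin{enumerate}
\item $A$ is a simple noetherian domain.
\item The left and right Krull dimensions and the global dimension of $A$ are finite.
\item There is a nonzero nonunit $c\in A$ for which $\mathsf L(c)$ is infinite.
\end{enumerate}
\end{theorem}

Every field embeds in such a $k$, so examples exist over every field. The theorem also limits how far the sufficient conditions of \cite{BBNS} can be relaxed. Krull dimension at most one cannot be replaced by finite Krull dimension in \cite[\S3.1]{BBNS}. (Infinite Krull dimension is mentioned in \cite[\S6.2]{BBNS} as a possible source of counterexamples.) Nor can the Auslander condition be omitted from the result on Auslander--Gorenstein rings in \cite[\S6.1]{BBNS}, even for simple domains of finite global dimension.

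The construction has four steps.
\begin{enumerate}
\item From a product of two elliptic curves we obtain a skew group ring $\Lambda=B\rtimes\bZ^2$ with a simple module $B=\Lambda/I$. A fixed element $a\in\Lambda$ has factorizations $a=u_nw_n$ in which the kernel of $u_n$ on $B$ has dimension at least $n$. Nevertheless $H_1(\bZ^2,M)$ is finite-dimensional for every finitely generated $\Lambda$-module $M$ (Section~\ref{s:skew}).
\item This finiteness makes the idealizer $H=k+I$ noetherian. The kernels of the $u_n$ give arbitrarily long chains of projective $H$-modules between $aI$ and $I$ (Section~\ref{s:idealizer}).
\item We embed $H$ in a $\bZ$-graded noetherian domain $R$ in which $I$ generates a proper principal right ideal (Section~\ref{s:graded}). Over $R$ the members of the chains become stably free.
\item A last extension $R\subseteq A$ makes them free (Lemma~\ref{l:free}), and the chains become factorizations of a single element (Section~\ref{s:example}).
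\end{enumerate}

Several of the tools are borrowed. Idealizers at maximal one-sided ideals were studied by Robson \cite{Rob}, and Stafford \cite{Sta} used idealizers to build unusual noetherian rings. The criterion for noetherianity behind Proposition~\ref{p:H} is due to Stafford and to Rogalski \cite[\S2]{Rog}. For idealizers at subvarieties it has been studied geometrically by Sierra \cite{Sie} and, in skew group rings, by Reynolds \cite{Rey}; here we idealize at the augmentation ideal of the group instead. The third step is modelled on Nagata's noetherian ring of infinite dimension \cite[Appendix, Example 1]{Nag}, with Lemma~\ref{l:units} in the role of the intersection condition from the localization theory of infinite cliques \cite{Jat}. The ring $R$ has a shape similar to the $\bZ$-graded simple rings of Bell and Rogalski \cite{BR}. Division rings assembled from infinitely many commuting pieces were used to construct noetherian examples by Stafford and Warfield \cite{SW}, and recently, together with a shift automorphism, by Shaul \cite{Sha}.

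\section{Preliminaries}

We fix an uncountable algebraically closed field $k$, and $\otimes$ means $\otimes_k$. The letter $D$ denotes a division $k$-algebra, of any dimension, and $V_D=V\otimes D$. We say that a noetherian ring \defit{satisfies} (FD) if its left and right (Gabriel--Rentschler) Krull dimensions and its global dimension are finite. The statements about (FD) below are needed only for part (2) of Theorem~\ref{t:main}.

We use the following standard facts. For (1) see \cite[Chapters 1--3, 6, 7]{MR}, and for (2) see \cite[Chapter A.II]{NvO}.

\begin{lemma}\label{l:standard}
\begin{enumerate}
\item The noetherian property and \textup{(FD)} are Morita invariant. Both pass to polynomial rings, to skew Laurent polynomial rings, and to localizations at two-sided Ore sets of regular elements.
\item A $\bZ$-graded ring with the ascending chain condition on graded right ideals is right noetherian. Its right Krull dimension and right global dimension exceed their graded counterparts by at most one. The same holds on the left.
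\end{enumerate}
\end{lemma}

The next lemma is also known; see \cite{Li} for more general results on lifting Ore sets.

\begin{lemma}\label{l:ore}
Let $z$ be a central element of a noetherian ring $T$ such that $1+zT$ consists of regular elements. Then $1+zT$ is a two-sided Ore set. If $T_{1+z}$ denotes the localization, then $z$ lies in its Jacobson radical and $T_{1+z}/zT_{1+z}\cong T/zT$.
\end{lemma}

\begin{proof}
Let $s\in 1+zT$ and $f\in T$. Multiplication by $z$ is a surjective endomorphism $\mu$ of the noetherian module $T/sT$, hence an automorphism. Let $N$ be the submodule generated by $f+sT$. The ascending chain $(\mu^{-n}(N))_{n\ge0}$ stabilizes, so $N=Nz$. Therefore $f(1-zg)\in sT$ for some $g\in T$. This is the right Ore condition, and the left one is symmetric. Every element $1+zfs^{-1}=(s+zf)s^{-1}$ is a unit, so $z$ lies in the radical. The last claim holds because all denominators are $1$ modulo $z$.
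\end{proof}

\begin{lemma}\label{l:free}
Every simple noetherian domain $R$ over $k$ embeds in a simple noetherian domain $A$ over $k$ such that:
\begin{enumerate}
\item nonunits of $R$ are nonunits of $A$;
\item if $P$ is a right $R$-module with $P^2\cong R^2$, then $P\otimes_RA\cong A$;
\item if $R$ satisfies \textup{(FD)}, then so does $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
The center $Z$ of $R$ is a field. Let $\Delta=Z[e][v^{\pm1}]$ be the skew Laurent extension of the polynomial ring $Z[e]$ with $ve=(1-e)v$. Put $z=e(1-e)$. Then $\Delta$ is a domain, free of rank four over the central subring $O=Z[z,v^{\pm2}]$. Modulo $z$ the elements $e$, $ev$, $v^{-1}e$, $1-e$ are matrix units, and $\Delta/z\Delta\cong M_2(Z[v^{\pm2}])$.

The ring $T=R\otimes_Z\Delta=R[e][v^{\pm1}]$ is a noetherian domain. Let $A$ be the localization of $T_{1+z}$ at the central set $O\smallsetminus\{0\}$. It is a noetherian domain, and (3) holds by Lemma~\ref{l:standard}. It contains $R\otimes_Z\Delta'$, where $\Delta'$ is the quotient division ring of $\Delta$. This subring is simple because $R$ is central simple over $Z$. Every nonzero ideal of $A$ meets $T$ nontrivially, so $A$ is simple.

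(1) Let $r\in R$ be a nonunit. Then $M=T/rT\cong(R/rR)\otimes_Z\Delta$ is a nonzero free $O$-module. The module $M\otimes_TT_{1+z}$ maps onto $M/Mz\neq0$, and it is $O$-torsion-free because localization is exact. Hence $A/rA\ne0$.

(2) The module $P$ is finitely generated projective. Let $Y$ be the first row of $T/zT\cong M_2(R[v^{\pm2}])$. Since $R$ acts by scalar matrices, $T/zT\cong Y^2$ as $(R,T)$-bimodules. Thus
\[
P\otimes_RT/zT\cong P^2\otimes_RY\cong Y^2\cong T/zT .
\]
Finitely generated projective modules that are isomorphic modulo an ideal in the Jacobson radical are isomorphic. So $P\otimes_RT_{1+z}\cong T_{1+z}$, and (2) follows.
\end{proof}

\section{A skew group ring}\label{s:skew}

As $k$ is uncountable, we can choose non-isogenous elliptic curves $E$ and $E'$ over $k$, a point $q\in E(k)$ of infinite order, and $\bZ$-independent points $p_1,p_2\in E'(k)$. Let $X=E\times E'$, and let $G\cong\bZ^2$ be the group of translations of $X$ generated by
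\[
\tau=(0,p_1)\qquad\text{and}\qquad(q,p_2).
\]
It is Zariski dense in $X$, so $k(X)^G=k$. We call the curves $\{e\}\times E'$, with $e\in E(k)$, \defit{vertical}. Let $\cV$ consist of the generic point of $X$ and the generic points of the vertical curves. Define
\[
B=\bigcap_{\xi\in\cV}\cO_{X,\xi}\subseteq k(X),\qquad
\Lambda=B\rtimes G,\qquad I=\sum_{g\in G}\Lambda(g-1).
\]
Here $G$ is written multiplicatively, and $gb=g(b)g$. The ring $\Lambda$ acts on $B$ from the left. We write this action as $f(b)$, so that $I=\{f\in\Lambda: f(1)=0\}$ and $B\cong\Lambda/I$.

\subsection{Basic properties}
Put $K=k(E')\subseteq B$, and fix nonconstant functions $x\in k(E)$ and $y\in K$. The set $\cV$ lies in the generic fiber $E_K$ of $X\to E'$. The function $h=(y-x)^{-1}$ defines a finite morphism $E_K\to\mathbb P^1_K$. A closed point of $E_K$ belongs to $\cV$ if and only if the value of $x$ there lies in $\mathbb P^1(k)$, that is, if and only if the value of $h$ lies in $\{0\}\cup\{(y-\lambda)^{-1}:\lambda\in k\}$. Hence $B$ arises from the integral closure of $K[h]$ in $k(X)$ by inverting the polynomials in $K[h]$ with no root in this set. In particular, $B$ is a Dedekind domain with quotient field $k(X)$ and $\Spec B=\cV$, and it is a localization of a finitely generated $k$-algebra.

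\begin{lemma}\label{l:basic}
\begin{enumerate}
\item If a $k$-algebra $T$ is a noetherian domain, then so is $\Lambda\otimes T$. Each $\Lambda_D$ satisfies \textup{(FD)}.
\item If $b_1,\dots,b_n\in B$ are linearly independent over $k$, there are $\varphi_1,\dots,\varphi_n\in\Lambda$ with $\varphi_i(b_j)=\delta_{ij}$. Each $B_D$ is a simple $\Lambda_D$-module.
\item $\Lambda$ is simple with center $k$. In particular $I\Lambda=\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Being regular, $B$ is a localization of the coordinate ring $B_0$ of a smooth irreducible affine variety. The ring $B_0\otimes T$ is a factor of a polynomial ring over $T$, so it is noetherian. If $fg=0$ in it, then $f$ or $g$ vanishes at each closed point of $\Spec B_0$, so $f=0$ or $g=0$ by irreducibility. For $T=D$ the Krull dimensions are finite. So is the global dimension: tensoring a module over $B_0$ with a finite projective bimodule resolution of $B_0$ gives a projective resolution over $B_0\otimes D$. Now $\Lambda\otimes T$ is obtained by a central localization and two skew Laurent extensions.

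(2) All $G$-orbits of vertical curves are infinite, so $B$ has no proper nonzero $G$-stable ideal. Thus $B$ is a simple $\Lambda$-module with endomorphism ring $B^G=k$, and the density theorem provides the $\varphi_i$. Since $\varphi_i$ sends $\sum_j b_j\otimes d_j$ to $1\otimes d_i$, the module $B_D$ is simple.

(3) The group $G$ acts faithfully on the domain $B$, so $B$ is its own centralizer in $\Lambda$, and the center is $B^G=k$. In a nonzero ideal, choose an element whose support in $G$ contains $1$ and is as small as possible. Its commutators with elements of $B$ have smaller support and hence vanish. So the ideal meets $B$ in a nonzero $G$-stable ideal, which is $B$.
\end{proof}

We fix an expression
\begin{equation}\label{e:one}
1=\sum_m\iota_m\lambda_m\qquad\text{with }\iota_m\in I,\ \lambda_m\in\Lambda .
\end{equation}
The following factorizations are difference analogues of the classical identity $\partial^2=(\partial+\frac1{y+\lambda})(\partial-\frac1{y+\lambda})$, with the constant $\lambda$ replaced by a function on $E$.

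\begin{lemma}\label{l:factor}
There is a nonzero $a\in\Lambda$ such that, for every $n\ge1$, one has $a=u_nw_n$ with $u_n,w_n\in\Lambda$, where $u_n$ annihilates an $n$-dimensional subspace of $B$.
\end{lemma}

\begin{proof}
As $p_1$ has infinite order, $d=\tau(y)-y$ lies in $K^\times$. Put $s=\tau(d)/d$ and
\[
a=(\tau-s)(\tau-1)=\tau^2-(1+s)\tau+s .
\]
Let $\zeta=y-x^n$. Since $\tau(x)=x$, we have $\tau(\zeta)=\zeta+d$, and so $\tau^2(\zeta)+s\zeta=(1+s)\tau(\zeta)$. Along a vertical curve, either $x$ is regular and $\zeta$ is a unit, or $x$ has a pole and $\zeta$ has the same valuation as $x^n$. Hence $x^j/\zeta\in B$ for $0\le j\le n$. In particular $\tau(\zeta)/\zeta=1+d/\zeta$ and $\zeta/\tau(\zeta)=1-d\,\tau(1/\zeta)$ lie in $B$. Set
\[
u_n=\tau-\frac{s\zeta}{\tau(\zeta)},\qquad w_n=\tau-\frac{\tau(\zeta)}{\zeta}.
\]
Then
\[
u_nw_n=\tau^2-\frac{\tau^2(\zeta)+s\zeta}{\tau(\zeta)}\,\tau+s=a,
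\qquad
u_n\Bigl(\frac{x^jd}{\zeta}\Bigr)=\frac{x^j(\tau(d)-sd)}{\tau(\zeta)}=0 .
\]
The elements $x^jd/\zeta\in B$ with $0\le j<n$ are linearly independent.
\end{proof}

\subsection{Finiteness of group homology}

\begin{lemma}\label{l:freeaction}
$G$ acts freely on the set of points of the scheme $X$ outside $\cV$.
\end{lemma}

\begin{proof}
This is clear for closed points. Suppose that a nontrivial $g\in G$ stabilizes an irreducible curve $C$. The stabilizer of $C$ in $X$ is then an infinite proper closed subgroup. Its identity component $C_0$ is an elliptic curve, and $C$ is a coset of $C_0$. Since $E$ and $E'$ are not isogenous, $C_0$ is $E\times0$ or $0\times E'$. A nontrivial power of $g$ lies in $C_0$, whereas $G$ meets $E\times 0$ trivially. So $C$ is vertical.
\end{proof}

\begin{proposition}\label{p:finite}
If $M$ is a finitely generated right $\Lambda_D$-module, then $H_1(G,M)$ is a finite-dimensional right $D$-vector space.
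\end{proposition}

\begin{proof}
By a \emph{$D$-sheaf} we mean a quasi-coherent sheaf of right $\cO_X\otimes D$-modules on $X$. Let $\cC$ be the category of $G$-equivariant $D$-sheaves. For $\cF\in\cC$, the global sections of the Godement resolution of $\cF$ form a complex of $D[G]$-modules, which depends exactly on $\cF$. Tensor it over $kG$ with a free resolution of $k$ of length two, and let $\bH_n(\cF)$, for $n\in\bZ$, be the homology of the total complex. Short exact sequences in $\cC$ give long exact sequences of $D$-spaces, and there is a spectral sequence
\begin{equation}\label{e:ss}
H_i\bigl(G,H^j(X,\cF)\bigr)\ \Longrightarrow\ \bH_{i-j}(\cF),\qquad 0\le i,j\le2 .
\end{equation}
In particular $\bH_n=0$ for $n<-2$. For a $D$-sheaf $\cN$, put $\Ind\cN=\bigoplus_{g\in G}g^*\cN\in\cC$. Cohomology on $X$ commutes with direct sums, so \eqref{e:ss} and Shapiro's lemma give
\begin{equation}\label{e:ind}
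\bH_n(\Ind\cN)\cong H^{-n}(X,\cN),\qquad\text{which is zero for }n\ge1 .
\end{equation}

\smallskip\noindent
\textbf{Step (1)}: \emph{If $\cE$ is a coherent $\cO_X$-module, then $\Ind\cE_D$ is a noetherian object of $\cC$.}

The $D$-sheaf $\cE_D$ is noetherian, because $\cO_X(U)\otimes D$ is noetherian for each member $U$ of a finite affine cover. We now apply the argument of Hilbert's basis theorem twice, once for each generator $g$ of $G$. Let $\cN$ be noetherian, and put $\cN_{[0,n]}=\bigoplus_{m=0}^n(g^m)^*\cN$. For a $\langle g\rangle$-stable subobject $\cF$ of $\bigoplus_{m\in\bZ}(g^m)^*\cN$, let $\cF_n\subseteq\cN$ be the projection of $\cF\cap\cN_{[0,n]}$ to the summand $m=0$. The kernel of this projection is a translate of $\cF\cap\cN_{[0,n-1]}$. So if $\cF\subseteq\cF'$ and $\cF_n=\cF'_n$ for all $n$, induction on $n$ and translation give $\cF=\cF'$. The sequence $(\cF_n)_n$ is increasing, and the increasing sequences in a poset with the ascending chain condition again satisfy that condition.

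\smallskip\noindent
\textbf{Step (2)}: \emph{If $\cF\in\cC$ is noetherian, then every $\bH_n(\cF)$ is finite-dimensional.}

As $\cF$ is noetherian and is the union of its coherent $\cO_X$-submodules, there is an exact sequence $0\to\cF'\to\Ind\cE_D\to\cF\to0$ with $\cE$ coherent. By Step (1), $\cF'$ is noetherian. By \eqref{e:ind} we obtain an exact sequence
\[
H^{-n}(X,\cE)\otimes D\longrightarrow\bH_n(\cF)\longrightarrow\bH_{n-1}(\cF').
\]
The first term is finite-dimensional since $X$ is projective. The claim follows by induction on $n$, starting from $n=-3$.

\smallskip\noindent
\textbf{Step (3)}: \emph{If the stalks of $\cF\in\cC$ vanish at all points of $\cV$, then $\bH_1(\cF)=0$.}

Let $\eta$ run through the generic points of the non-vertical curves, and let $i_\eta\colon\Spec\cO_{X,\eta}\to X$ be the natural map. Every local section of $\cF$ is supported on a proper closed subset, so there is a natural morphism $\cF\to\cG=\bigoplus_\eta i_{\eta*}\cF_\eta$. It is an isomorphism at all non-closed points. Its kernel $\cG'$ and cokernel $\cG''$ are therefore direct sums of skyscraper sheaves at closed points. By Lemma~\ref{l:freeaction}, $G$ permutes the summands of $\cG$, $\cG'$, and $\cG''$ freely. So all three are induced, and \eqref{e:ind} applies to them. If $\overline\cF$ is the image of $\cF$, the exact sequences
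\[
\bH_2(\cG'')\to\bH_1(\overline\cF)\to\bH_1(\cG),\qquad
\bH_1(\cG')\to\bH_1(\cF)\to\bH_1(\overline\cF)
\]
give $\bH_1(\cF)=0$.

\smallskip\noindent
\textbf{Step (4)}: \emph{Conclusion.}

Let $\cM\in\cC$ be the direct image of $M$ under $\Spec B\to X$. This morphism is affine, so $\cM$ has global sections $M$ and no higher cohomology. By \eqref{e:ss}, $\bH_1(\cM)\cong H_1(G,M)$. A set of $r$ generators of $M$ defines a morphism $\Ind(\cO_X^r)_D\to\cM$, whose image $\cM_0$ is noetherian. For $\xi\in\cV$ we have $\cO_{X,\xi}=B_\xi$, and both $\cM_0$ and $\cM$ have stalk $M_\xi$. By Step (3), $\bH_1(\cM/\cM_0)=0$. So $\bH_1(\cM)$ is a quotient of $\bH_1(\cM_0)$, which is finite-dimensional by Step (2).
\end{proof}

\section{An idealizer}\label{s:idealizer}

Let $H=k+I=\{f\in\Lambda: f(1)\in k\}$. This is a subalgebra of $\Lambda$ in which $I$ is a two-sided ideal, and $H_D/I_D\cong D$.

\begin{proposition}\label{p:H}
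For every $D$, the ring $H_D$ is noetherian and satisfies \textup{(FD)}.
\end{proposition}

\begin{proof}
To a right ideal $L$ of $H_D$ we attach $J=L\Lambda_D$. Then $JI_D=LI_D\subseteq L\subseteq J\cap H_D$. Since $\Lambda_D$ is a free right $kG$-module, there is an exact sequence of right $D$-spaces
\[
0\to H_1(G,\Lambda_D/J)\to J/JI_D\to\Lambda_D/I_D .
\]
By Proposition~\ref{p:finite}, $(J\cap I_D)/JI_D$ is finite-dimensional. Hence so is $(J\cap H_D)/JI_D$.

To a left ideal $L$ of $H_D$ we attach the left ideal $J=I_DL\subseteq L$ of $\Lambda_D$. Then $L/J\subseteq(\Lambda_D/J)^G$. Each nonzero $G$-fixed element of $\Lambda_D/J$ generates a copy of the simple module $B_D$. Since $\Lambda_D$ is noetherian, these elements together generate a submodule isomorphic to some $B_D^m$. Its fixed part is $D^m$, so $(\Lambda_D/J)^G$ is a finite-dimensional left $D$-space.

On either side, then, $L\mapsto J$ is an order-preserving map whose fibers contain no infinite chains. It follows that $H_D$ is noetherian. Moreover, if the target of such a map has deviation at most $n\ge0$, then so has its source, by induction on $n$. This bounds the Krull dimensions of $H_D$ by those of $\Lambda_D$.

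Let $n$ be the global dimension of $\Lambda_D$. By \eqref{e:one} and the dual basis lemma, $\Lambda_D$ is a projective left $H_D$-module. For a left ideal $L$ of $H_D$, the modules $I_DL$ and $I_D$ therefore have projective dimension at most $n$ over $H_D$. Since $L/I_DL$ is a direct sum of copies of $H_D/I_D$, the projective dimension of $L$ is at most $n+1$.
\end{proof}

For a finite-dimensional $k$-subspace $N\subseteq B$, consider the right $H$-module
\[
P(N)=\{f\in\Lambda: f(1)\in N\}.
\]
Thus $P(0)=I$ and $P(k)=H$.

\begin{lemma}\label{l:projective}
Each $P(N)$ is finitely generated and projective. If $N$ has codimension one in $N'$, then $P(N')/P(N)\cong H/I$.
\end{lemma}

\begin{proof}
Let $b_1,\dots,b_n$ be a basis of $N$, and take $\varphi_i$ as in Lemma~\ref{l:basic}(2). Then $\psi=1-\sum_ib_i\varphi_i$ annihilates $N$, and by \eqref{e:one}
\[
1=\sum_ib_i\varphi_i+\sum_m\iota_m(\lambda_m\psi).
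\]
The elements $b_i$ and $\iota_m$ lie in $P(N)$, and left multiplication by $\varphi_i$ or by $\lambda_m\psi$ maps $P(N)$ into $H$. So this is a finite dual basis. For the second claim, $f\mapsto f(1)$ identifies $P(N')/P(N)$ with $N'/N$, and $I$ annihilates this module.
\end{proof}

\section{A graded extension}\label{s:graded}

The aim of this section is the following result.

\begin{theorem}\label{t:R}
There are a simple noetherian domain $R\supseteq H$ over $k$ satisfying \textup{(FD)}, and a nonzero nonunit $t\in R$, such that multiplication is an isomorphism $I\otimes_HR\to tR$.
\end{theorem}

\subsection{The construction}
Consider the ring
\[
\Gamma=\begin{pmatrix}\Gamma_{00}&\Gamma_{01}\\ \Gamma_{10}&\Gamma_{11}\end{pmatrix}
=\begin{pmatrix}\Lambda&I\\ \Lambda&H\end{pmatrix}.
\]
Since $I\Lambda=\Lambda$, each $\Gamma_D$ is Morita equivalent to its corner $H_D$. So it is noetherian and satisfies (FD).

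For $i\in\bZ$, take a copy $\Lambda^{(i)}$ of $\Lambda$ and a central indeterminate $z_i$. The superscript $(i)$ also marks the copies of elements and subsets of $\Lambda$. For $F\subseteq\bZ$ put
\[
\Omega_F=\bigotimes_{i\in F}\Lambda^{(i)}[z_i].
\]
For finite $F$ this is a noetherian domain by Lemma~\ref{l:basic}(1). In general it is a directed union of such domains, and so is an Ore domain. Let $Q_F$ be its quotient division ring, and put $Q=Q_\bZ$ and $D_i=Q_{\bZ\smallsetminus\{i\}}$. Every element of $Q$ lies in $Q_F$ for some finite $F$, and hence in $D_i$ for all $i\notin F$. Let $\sigma$ be the automorphism of $Q$ that raises all indices by one.

The ring $\Lambda^{(i)}\otimes D_i[z_i]$ is an Ore localization of $\Omega_\bZ$, and thus an order in $Q$. Define
\[
T^{(i)}=\Gamma^{(i)}\otimes D_i[z_i],\qquad U^{(i)}=T^{(i)}_{1+z_i},\qquad W^{(i)}=U^{(i)}[z_i^{-1}].
\]
The elements of $1+z_iT^{(i)}$ are invertible as power series in $z_i$. So they are regular in $M_2(\Lambda^{(i)}\otimes D_i[z_i])$ and invertible in $M_2(Q)$. Hence Lemma~\ref{l:ore} applies, and all three rings are subrings of $M_2(Q)$. They contain the diagonal idempotents, so each is determined by its four sets of entries, such as $W^{(i)}_{\alpha\beta}\subseteq Q$ for $\alpha,\beta\in\{0,1\}$. The rings $W^{(i)}=\sigma^i(W^{(0)})$ are noetherian and satisfy (FD). Each $U^{(i)}_{\alpha\alpha}$ contains $D_i$ and has $z_i$ in its Jacobson radical.

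For $m\in\bZ$, let $\eps_i(m)=1$ if $i\ge m$, and $\eps_i(m)=0$ if $i<m$. Put
\[
S^{(i)}_{mn}=W^{(i)}_{\eps_i(m),\eps_i(n)},\qquad S_{mn}=\bigcap_{i\in\bZ}S^{(i)}_{mn}.
\]
Then $S_{lm}S_{mn}\subseteq S_{ln}$ and $\sigma(S_{mn})=S_{m+1,n+1}$. Consequently
\[
R=\bigoplus_{n\in\bZ}S_{0n}t^n=\bigoplus_{m\in\bZ}t^{-m}S_{m0}
\]
is a graded subring of the domain $Q[t^{\pm1};\sigma]$, where $tf=\sigma(f)t$.

Let $\Omega_{mn}$ be the span of the products $\prod_jf_j$ with $f_j\in\Gamma^{(j)}_{\eps_j(m),\eps_j(n)}[z_j]$ for all $j$, and $f_j=1$ for almost all $j$. Then $0\ne\Omega_{mn}\subseteq S_{mn}$. Nonzero elements of $D_i[z_i]$ are units of $W^{(i)}_{\alpha\alpha}$, so each $S_{nn}$ also contains the central subfield $k(z_j:j\in\bZ)$ of $Q$.

\subsection{Chain conditions}

\begin{lemma}\label{l:denominators}
Fix $i,n\in\bZ$ and finitely many elements $f_l\in S^{(i)}_{m_ln}$. There is $d\in\Omega_{nn}$, invertible in $S^{(i)}_{nn}$, with $f_ld\in\Omega_{m_ln}$ for all $l$. Likewise, given finitely many $f_l\in S^{(i)}_{nm_l}$, there is such a $d$ with $df_l\in\Omega_{nm_l}$ for all $l$.
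\end{lemma}

\begin{proof}
Add $1\in S^{(i)}_{nn}$ to the list; this takes care of the requirement $d\in\Omega_{nn}$. Write $\alpha_l=\eps_i(m_l)$ and $\beta=\eps_i(n)$. The matrices with the single entry $f_l$ in position $(\alpha_l,\beta)$ have a common right denominator $z_i^N(1+z_i\gamma)$ with $\gamma\in T^{(i)}$. Thus
\[
d_1=z_i^N(1+z_i\gamma_{\beta\beta})
\]
is a unit of $S^{(i)}_{nn}$, and $f_ld_1\in T^{(i)}_{\alpha_l\beta}$. Clearing denominators in $D_i$, we find $d_2\in D_i^\times$ and a finite set $F\not\ni i$ with
\[
f_ld_1d_2\in\Gamma^{(i)}_{\alpha_l\beta}[z_i]\otimes\Omega_F\qquad\text{for all }l.
\]
Enlarge $F$ to contain each $j\neq i$ for which $\eps_j(m_l)\ne\eps_j(n)$ for some $l$. Choose $0\ne\iota\in I$ and put $d_3=\prod_{j\in F}\iota^{(j)}\in D_i^\times$. Since $\Lambda\iota\subseteq I$ and $I$ is contained in every entry of $\Gamma$, the element $d=d_1d_2d_3$ works.

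On the other side only the choice of $\iota$ changes. Finitely many elements $\lambda\in\Lambda$ occur in the tensor factors indexed by $F$. As $\Lambda$ is a left Ore domain and $I\ne0$, there is $\iota\neq0$ with $\iota\lambda\in I$ for all of them.
\end{proof}

\begin{lemma}\label{l:units}
Let $n\in\bZ$.
\begin{enumerate}
\item Let $F\subseteq\bZ$ be finite and non-empty. For $i\in F$, let $f_i\in S_{nn}\cap Q_F$ be a unit of $S^{(i)}_{nn}$. Then $\sum_{i\in F}z_i^{-N}f_i$ is a unit of $S_{nn}$ for all large $N$.
\item A one-sided ideal of $S_{nn}$ that contains a unit of $S^{(i)}_{nn}$ for every $i\in\bZ$ equals $S_{nn}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Call the sum $f$. For $i\in F$ and $\beta=\eps_i(n)$,
\[
z_i^Nf_i^{-1}f=1+z_i^N\sum_{j\ne i}z_j^{-N}f_i^{-1}f_j .
\]
The elements $f_i^{-1}f_j$ lie in $z_i^{-r}U^{(i)}_{\beta\beta}$ for some $r$ independent of $N$, and $z_j^{-N}\in D_i\subseteq U^{(i)}_{\beta\beta}$. So $f$ is a unit of $S^{(i)}_{nn}$ once $N>r$. In particular $f\ne0$. For $i\notin F$ we then have $f\in Q_F^\times\subseteq D_i^\times$. Thus $f^{-1}$ lies in every $S^{(i)}_{nn}$.

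(2) Choose $g\neq0$ in the ideal, and a finite non-empty $F_0$ with $g\in Q_{F_0}$. For $i\in F_0$ choose a unit $f_i$ of $S^{(i)}_{nn}$ in the ideal. Take a finite $F\supseteq F_0$ such that $Q_F$ contains these $f_i$. For $i\in F\smallsetminus F_0$ put $f_i=g\in D_i^\times$. Now apply (1).
\end{proof}

\begin{proposition}\label{p:noeth}
$R$ is noetherian, and its left and right Krull dimensions are finite.
\end{proposition}

\begin{proof}
Let $L=\bigoplus_nL_nt^n$ be a graded right ideal, so that $L_mS_{mn}\subseteq L_n$. For $i\in\bZ$, place each $L_m$ in position $(\eps_i(0),\eps_i(m))$ of $W^{(i)}$, and let $L^{(i)}$ be the right ideal of $W^{(i)}$ that these sets generate. Its entries in position $(\eps_i(0),\eps_i(n))$ form the set $\sum_mL_mS^{(i)}_{mn}$. We claim that
\begin{equation}\label{e:localglobal}
L_n=\bigcap_{i\in\bZ}\ \sum_mL_mS^{(i)}_{mn}.
\end{equation}
Indeed, let $g$ lie in the right-hand side. By Lemma~\ref{l:denominators}, the right ideal $\{d\in S_{nn}:gd\in L_n\}$ contains a unit of $S^{(i)}_{nn}$ for each $i$. By Lemma~\ref{l:units}(2) it contains $1$, which proves \eqref{e:localglobal}.

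Now fix $0\ne f\in S_{00}$ and a finite $F$ with $f\in Q_F$. If $f\in L$ and $i\notin F$, then $f$ is a unit of $S^{(i)}_{00}$, and so $\sum_mL_mS^{(i)}_{mn}=S^{(i)}_{0n}$. By \eqref{e:localglobal}, the order-preserving map $L\mapsto(L^{(i)})_{i\in F}$ is therefore injective on the graded right ideals containing $f$. So these form a poset with the ascending chain condition, whose deviation is at most the right Krull dimension $\kappa$ of $W^{(0)}$.

Every nonzero graded right ideal contains such an $f$, because $S_{m0}\ne0$ for all $m$. Hence $R$ has the ascending chain condition on graded right ideals, and its graded right Krull dimension is at most $\kappa+1$. Graded left ideals $\bigoplus_mt^{-m}L_m$ are treated in the same way, using the second half of Lemma~\ref{l:denominators}. Lemma~\ref{l:standard}(2) completes the proof.
\end{proof}

\subsection{Simplicity and global dimension}

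\begin{lemma}\label{l:simple}
$R$ is simple.
\end{lemma}

\begin{proof}
Let $J$ be a nonzero ideal. Choose $0\neq f=\sum_nf_nt^n\in J$ with as few terms as possible, and let $f_m\ne0$. The element $z_mf-fz_0=\sum_n(z_m-z_n)f_nt^n$ of $J$ has fewer terms. So it vanishes, and $f$ is homogeneous. Multiplying on the right and using Lemma~\ref{l:denominators}, we may assume $f\in\Omega_{00}$.

Choose $n\ge1$ so large that $\sigma^{-n}(f)$ involves only negative indices. For $0\ne\iota\in I$, the element $d=\prod_{-n\le j<0}\iota^{(j)}$ lies in $\Omega_{0,-n}$. Also $1\in\Omega_{0n}$. Hence $J$ contains $(dt^{-n})ft^n=d\sigma^{-n}(f)$, which is a nonzero element of $\Omega_F$ for a finite set $F$ of negative integers. But $R$ contains $\bigl(\bigotimes_{j\in F}\Lambda^{(j)}\bigr)\otimes k(z_j:j\in F)$, and this ring is simple by Lemma~\ref{l:basic}(3). So $1\in J$.
\end{proof}

For finite sequences of integers $\bfm$ and $\bfn$, let $S_{\bfm\bfn}$ be the set of matrices whose $(l,l')$-entry lies in $S_{m_ln_{l'}}$. Define $S^{(i)}_{\bfm\bfn}$ in the same way.

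\begin{lemma}\label{l:split}
Let $\varphi\in S_{\bfm\bfn}$. If $\varphi\in\varphi S^{(i)}_{\bfn\bfm}\varphi$ for every $i$, then $\varphi\in\varphi S_{\bfn\bfm}\varphi$.
\end{lemma}

\begin{proof}
Give $W^{(i)}_{\alpha\beta}$ the topology in which the sets $z_i^NU^{(i)}_{\alpha\beta}$ are basic neighborhoods of $0$, and topologize matrices entrywise. Multiplication is continuous. By Nakayama's lemma, the elements of $S^{(i)}_{\bfm\bfm}$ close to $1$ are invertible, with inverses close to $1$.

We first show that $S_{mn}$ is dense in $S^{(i)}_{mn}$. Given $f\in S^{(i)}_{mn}$, take $d$ as in Lemma~\ref{l:denominators}, and a finite $F\ni i$ with $d\in Q_F$. By Lemma~\ref{l:units}(1), the element $h_N=d+z_i^N\sum_{j\in F\smallsetminus\{i\}}z_j^{-N}$ is a unit of $S_{nn}$ for large $N$. The elements $fdh_N^{-1}\in S_{mn}$ converge to $f$.

Call $\psi\in S^{(i)}_{\bfn\bfm}$ \emph{good at $i$} if $\eta\varphi\psi\varphi=\varphi$ for some $\eta\in S^{(i)}_{\bfm\bfm}$. By hypothesis such $\psi$ exist. The condition is unaffected by multiplying $\psi$ by a power of $z_i$. It is open, because $\eta\varphi\psi'\varphi=(1+\eta\varphi(\psi'-\psi))\varphi$. So for each $i$ some $\psi_i\in S_{\bfn\bfm}$ is good at $i$. We also need the following observation.
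\begin{itemize}
\item[$(*)$] Suppose that $\psi\in S_{\bfn\bfm}$ is good at some index. If $\varphi$ and $\psi$ have entries in $D_i$ and $\eps_i$ is constant on $\bfm$, then $\psi$ is good at $i$.
\end{itemize}
Indeed, the linear system for $\eta$ is solvable over $Q$, hence over $D_i$, and $S^{(i)}_{\bfm\bfm}$ contains all square matrices of that size over $D_i$.

Choose a finite non-empty $F_0$ such that $\varphi$ and $\psi_0$ have entries in $Q_{F_0}$, and such that $\eps_i$ is constant on $\bfm$ for $i\notin F_0$. Choose a finite $F\supseteq F_0$ such that the $\psi_i$ with $i\in F_0$ have entries in $Q_F$. By $(*)$ we may take $\psi_i=\psi_0$ for $i\in F\smallsetminus F_0$. Put $\psi=\sum_{i\in F}z_i^{-N}\psi_i$. For $i\in F$, the matrix $z_i^N\psi$ tends to $\psi_i$ in $S^{(i)}_{\bfn\bfm}$ as $N\to\infty$. So for large $N$ the matrix $\psi$ is good at all $i\in F$, and then at all $i\in\bZ$ by $(*)$.

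Let $\theta=\varphi\psi$, and choose $\eta_i\in S^{(i)}_{\bfm\bfm}$ with $\eta_i\theta\varphi=\varphi$. Let $V$ be the column space of $\varphi$ over $Q$. The image of $\theta$ lies in $V$, and $\theta$ is injective on $V$. So $\theta|_V$ is an automorphism with inverse $\eta_i|_V$. Therefore $\theta'=\eta_i^2\theta$ does not depend on $i$, and it lies in $S_{\bfm\bfm}$. Finally $\varphi(\psi\theta')\varphi=\theta\eta_i^2\theta\varphi=\varphi$.
\end{proof}

\begin{proposition}\label{p:gldim}
$R$ has finite global dimension.
\end{proposition}

\begin{proof}
The graded homomorphisms from $t^nR$ to $t^mR=\bigoplus_lS_{ml}t^l$ are the left multiplications by elements of $S_{mn}$. So a finitely generated graded right module $M$ has a free resolution given by matrices $\varphi_j\in S_{\bfm_{j-1}\bfm_j}$, for $j\ge1$. Replace each $t^mR$ by row $\eps_i(m)$ of $W^{(i)}$. The same matrices then define a complex of projective $W^{(i)}$-modules.

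This complex is exact in positive degrees. For if $\varphi_j$ annihilates a column $f\in S^{(i)}_{\bfm_jn}$, then Lemma~\ref{l:denominators} gives a unit $d$ of $S^{(i)}_{nn}$ with $fd\in S_{\bfm_jn}$, and $fd$ lies in the image of $\varphi_{j+1}$.

Let $r$ be the common global dimension of the rings $W^{(i)}$. Then $\varphi_{r+1}$ has projective cokernel over each of them, so it satisfies the hypothesis of Lemma~\ref{l:split}. Hence its cokernel over $R$ is projective, and $M$ has projective dimension at most $r$. Now apply Lemma~\ref{l:standard}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:R}]
We have shown that $R$ is a simple noetherian domain satisfying (FD). Identify $\Lambda$ with $\Lambda^{(0)}$. Then
\[
H\subseteq\Omega_{00},\qquad\Lambda\subseteq\Omega_{01},\qquad I\subseteq\Omega_{10}.
\]
So $H\subseteq R$ and $\Lambda t\subseteq R$, and $I\subseteq tR=\bigoplus_nS_{1n}t^n$. Since $t\in I\Lambda t\subseteq IR$, we get $IR=tR$. By \eqref{e:one}, for $f_l\in I$ and $r_l\in R$ we have
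\[
\sum_lf_l\otimes r_l=\sum_m\iota_m\otimes\Bigl(\lambda_m\sum_lf_lr_l\Bigr)\qquad\text{in }I\otimes_HR .
\]
Hence $I\otimes_HR\to tR$ is also injective.

If $t$ were a unit, then $1\in S_{0,-1}\subseteq W^{(-1)}_{01}$. Clearing denominators as in Lemma~\ref{l:denominators} would give a polynomial in $I^{(-1)}\otimes D_{-1}[z_{-1}]$ with lowest coefficient $1$. This is impossible, as $1\notin I$.
\end{proof}

\section{The example}\label{s:example}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $R$ and $t$ be as in Theorem~\ref{t:R}, and let $A\supseteq R$ be given by Lemma~\ref{l:free}. Then (1) and (2) hold, and $t$ is a nonunit of $A$.

We first claim that $P(N)\otimes_HA\cong A$ for every finite-dimensional subspace $N\subseteq B$. Include $N$ in an infinite flag $N_0\subset N_1\subset\cdots$ with $\dim N_j=j$, and put $P_j=P(N_j)$. By Lemma~\ref{l:projective} and Schanuel's lemma,
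\[
P_{j+1}\oplus I\cong P_j\oplus H
\qquad\text{and}\qquad
P_{j+1}\oplus P_l\cong P_j\oplus P_{l+1}\qquad(j,l\ge0).
\]
We have $P_0=I$ and $I\otimes_HR\cong R$. So the first isomorphism gives $(P_j\otimes_HR)\oplus R\cong R^2$ for all $j$, by induction. The second gives $P_j^2\cong P_{2j}\oplus I$. Together they show that $(P_j\otimes_HR)^2\cong R^2$. (Compare \cite{Lam} for the general fact that suitable powers of stably free modules are free.) The claim now follows from Lemma~\ref{l:free}(2).

Take $a$ from Lemma~\ref{l:factor}. Left multiplication by $a$ is an endomorphism of the right $H$-module $I$. Identify $I\otimes_HA$ with the free module $tA$. The induced endomorphism sends $t$ to $at=tc$, where $c=\sigma^{-1}(a)$ is a nonzero element of $R$.

Let $n\ge1$, and choose a flag $0=N_0\subset\dots\subset N_n$ of subspaces annihilated by $u_n$, with $\dim N_j=j$. Then $w_nI\subseteq I$ and $u_nP(N_n)\subseteq I$. So left multiplication by $a$ factors as
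\[
I\xrightarrow{\ w_n\ }I=P(N_0)\hookrightarrow P(N_1)\hookrightarrow\cdots\hookrightarrow P(N_n)\xrightarrow{\ u_n\ }I .
\]
Apply $-\otimes_HA$. By the claim, all the modules become free of rank one. Choosing the basis $t$ at both ends, and any bases in between, we obtain
\[
c=u\,v_n\cdots v_1\,w\qquad\text{with }u,v_1,\dots,v_n,w\in A,
\]
where $v_j$ represents the $j$-th inclusion. By Lemma~\ref{l:projective} and right exactness,
\[
A/v_jA\cong(H/I)\otimes_HA\cong A/tA\ne0 .
\]
So each $v_j$ is a nonunit. All the factors are nonzero, and the noetherian domain $A$ is atomic. Thus $c$ is a product of at least $n$ atoms. Since $c$ does not depend on $n$, the set $\mathsf L(c)$ is infinite.
\end{proof}

\begin{remark}
By \cite[\S6.2]{BBNS}, the algebra $A$ is not a factor of any noetherian $k$-algebra with an Auslander dualizing complex. It contains the field $k(z_j:j\in\bZ)$, so it is not affine over $k$ and has infinite Gelfand--Kirillov dimension. The questions in \cite[\S6.2]{BBNS} about affine noetherian algebras of finite Gelfand--Kirillov dimension are therefore not settled by our example.
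\end{remark}

We have not tried to minimize the Krull dimension of $A$. As noetherian domains of Krull dimension one are BF, the following is the first undecided case.

\begin{question}
Is every noetherian domain of Krull dimension two a BF-domain?
\end{question}

\end{document}
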